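\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\Tr{\mathrm{Tr}}
\def\diag{\mathrm{diag}}
\def\Pin{\Psi_{\mathrm{in}}}
\def\Pout{\Psi_{\mathrm{out}}}
\def\s{\sigma}
\def\bs{\bar\sigma}
\def\bi{\bar\iota}
\def\d{\partial}

\title{Superstring Solutions at Finite Distance\\ in Moduli Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give solutions of Berkovits' open superstring field theory for exactly marginal deformations of a BPS or non-BPS D-brane, at any finite distance in moduli space. The deformation acts in a unitary, compact factor of the worldsheet theory, so its operator products are singular. The group element is given by a finite formula, and we prove that the series for its inverse converges absolutely against every Fock state. The method also allows non-BPS branes and brane-antibrane pairs to be created or destroyed along the way. This establishes classical background independence of the Neveu-Schwarz theory for all backgrounds related by these operations. One special case is the tachyon vacuum of a separated brane-antibrane pair.
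\end{abstract}

\tableofcontents

\section{Introduction}

Marginal deformations provided the first wedge-based solutions of Berkovits' open superstring field theory \cite{Berkovits}. Erler \cite{Erler} and Okawa \cite{Okawa} solved the equation of motion
\begin{equation}
\eta_0(g^{-1}Qg)=0,\qquad g=e^\Phi, \label{EOM}
\end{equation}
for marginal operators with regular self-products. Such operators have zero norm, which excludes moduli as ordinary as a spacelike Wilson line or the position of a brane. Singular products were later treated by Fuchs and Kroyter for the photon \cite{FK} and by Kiermaier and Okawa in general \cite{KO}, as formal power series in the deformation parameter. Two constructions avoid this expansion. That of Kishimoto and Takahashi \cite{KT} is identity-based and requires a current algebra. That of Noumi and Okawa \cite{NO} requires boundary condition changing operators with regular products, $\s\bs=\bs\s=1$, and leaves the convergence of $\Phi$ open.

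Much more is known for the bosonic string, where the intertwining solution of Erler and Maccaferri describes any background \cite{EM1,EM2}. Its time-independent version extends to the superstring equation $Q\Psi+\Psi^2=0$ in the small Hilbert space \cite{EMN}. To solve (\ref{EOM}), however, one needs an {\it invertible} $g$ with $Qg=g\Psi$. The natural route passes through the tachyon vacuum, which is a known solution of (\ref{EOM}) on a non-BPS brane \cite{ErlerTV} but is not expected to be one on a BPS brane. Nonperturbative solutions for BPS systems, and background independence for the open superstring, are discussed as open problems in \cite{EM2,lectures}.

We solve these problems in the following setting. The matter theory is a product of a spectator factor, which contains time and has the same boundary condition on all branes, and an internal factor. The internal factor is unitary, with discrete spectrum, a unique vacuum and central charge $\kappa\geq\frac32$. A {\it brane} is a finite direct sum of superconformal boundary conditions obeying the usual sewing relations. We consider two operations on branes:
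\begin{itemize}
\item[(M)] moving a finite distance along a continuous family of boundary conditions, with continuity defined in section \ref{sec:marg};
\item[(N)] adding or removing a non-BPS brane or a coincident brane-antibrane pair.
\end{itemize}
Suppose $a_*$ is obtained from a nonempty brane $a$ by finitely many such operations. We show that the theory on $a$ has a solution $g$ of (\ref{EOM}) with these properties:
\begin{enumerate}
\item Both $g$ and $\Psi=g^{-1}Qg$ are given in closed form. The inverse $g^{-1}$ involves finitely many geometric series, and converges absolutely against every Fock state.
\item There are fields $\Sigma,\bar\Sigma,\Lambda$ in the small Hilbert space such that
\begin{equation}
Q\Sigma=-\Psi\Sigma,\quad Q\bar\Sigma=\bar\Sigma\Psi,\quad
\bar\Sigma\Sigma=1,\quad 1-\Sigma\bar\Sigma=Q_\Psi\Lambda, \label{BI}
\end{equation}
where $Q_\Psi=Q+[\Psi,\cdot\,]$ and $\Sigma,\bar\Sigma$ stretch between $a$ and $a_*$. The theory around $g$ therefore contains the theory of $a_*$, and has no further physical states.
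\item The NSNS Ellwood invariant is the difference between the disk amplitudes of $a_*$ and $a$.
\end{enumerate}

In section \ref{sec:aux} we show that the theory on any brane contains arbitrary auxiliary branes sitting at the tachyon vacuum of the cubic equation. In section \ref{sec:marg} we exchange the physical brane with a nearby auxiliary one, and iterate. Section \ref{sec:conv} proves convergence and shows that finitely many exchanges suffice. Section \ref{sec:neutral} adds operation (N). Two worldsheet arguments are given in the appendices.

\section{Auxiliary Branes}
\label{sec:aux}

We work with several branes at once, so string fields are matrices whose off-diagonal entries are stretched strings.\footnote{Internal Chan-Paton factors are implicit, so that Grassmann parity is ghost number mod 2. Our conventions are those of \cite{ErlerTV}. The sign of $K$ is opposite to that in \cite{Erler}.} On every brane we have the fields $K,B,c,\gamma^{\pm2}$, with wedge states $\Omega^s=e^{-sK}$ and
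\begin{gather}
B^2=c^2=[K,B]=0,\qquad Bc+cB=1,\qquad [K,c]=\d c,\nonumber\\
QB=K,\qquad Qc=c\d c-\gamma^2 .
\end{gather}
The fields $\gamma^{\pm2}$ commute with $B$ and $c$. In the large Hilbert space, $\alpha=-c\gamma^{-2}$ satisfies $Q\alpha=1$. For two solutions of the cubic equation we write
\begin{equation}
Q_{\Psi\Psi'}X=QX+\Psi X-(-1)^XX\Psi' .
\end{equation}
This operator is nilpotent, and
$Q_{\Psi\Psi''}(XY)=(Q_{\Psi\Psi'}X)Y+(-1)^XX\,Q_{\Psi'\Psi''}Y$.

By a {\it tachyon vacuum} we mean a solution of the cubic equation with a homotopy field $H$, $Q_\Psi H=1$, both in the small Hilbert space. These exist even on BPS branes \cite{OkawaKBc,ErlerCubic}. We need two members of the standard family:
\begin{equation}
\Psi_+=E^3\Theta E,\qquad \Psi_-=E\Theta E^3,\qquad H=B\frac{1-E^4}{K},
\end{equation}
where
\begin{equation}
E=\int_1^2ds\,\Omega^s,\qquad \Theta=cB\frac{K}{1-E^4}c+B\gamma^2 .
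\end{equation}
Their equations of motion follow from the known identity $Q\Theta+\Theta E^4\Theta=0$. Using $BcB=B$ one finds
\begin{gather}
QH=1-E^4,\qquad \Psi_+H=E^3cBE,\qquad H\Psi_+=E^3BcE,\nonumber\\
\Psi_-H=EcBE^3,\qquad H\Psi_-=EBcE^3, \label{Hid}
\end{gather}
so $H$ is a homotopy field for both.

Let $a_0=a$ be the reference brane. Choose any branes $a_1,\dots,a_n$, with tachyon vacua $\Psi_j$ and homotopy fields $H_j$, and set
\begin{equation}
\Pin=\diag(0,\Psi_1,\dots,\Psi_n).
\end{equation}
We claim that this enlarged system is contained in the theory of $a_0$ alone. That is, there are a row $\iota$ and a column $\bi$ of stretched strings in the small Hilbert space with
\begin{equation}
Q\iota=\iota\Pin,\qquad Q\bi=-\Pin\bi,\qquad \bi\iota=1 . \label{iota}
\end{equation}
Related embeddings around the tachyon vacuum of the reference brane appear in \cite{EM1,EM2,matrices}. Here the reference brane stays in its perturbative vacuum, which is what makes the construction usable in the BPS case.

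To prove the claim we use the flag states of \cite{EM2}. Appendix \ref{ap:flag} constructs flags $e_j$ and anti-flags $\bar e_j$, stretching between $a_0$ and $a_j$, such that for $i,j\geq1$
\begin{gather}
Qe_0=Q\bar e_0=0,\qquad \bar e_0e_0=1,\nonumber\\
\bar e_0e_j=\bar e_ie_0=\bar e_ie_j=0,\qquad \bar e_i\,Qe_j=\delta_{ij}. \label{flags}
\end{gather}
All are in the small Hilbert space. The $\bar e_j$ with $j\geq1$ have ghost number $-1$, and the others have ghost number zero. Define
\begin{equation}
\iota_0=e_0,\qquad \bi_0=\bar e_0,\qquad
\iota_j=Q_{0\Psi_j}(e_jH_j),\qquad \bi_j=Q_{\Psi_j0}\,\bar e_j .
\end{equation}
The first two equations of (\ref{iota}) hold by nilpotency. For the third, (\ref{flags}) gives $\bar e_i\iota_j=\delta_{ij}H_j$, and so
\begin{gather}
\bi_i\iota_j=Q_{\Psi_i\Psi_j}(\bar e_i\iota_j)=\delta_{ij},\nonumber\\
\bi_i\iota_0=Q_{\Psi_i0}(\bar e_ie_0)=0,\qquad
\bi_0\iota_j=Q_{0\Psi_j}(\bar e_0e_jH_j)=0 .
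\end{gather}

Now let $\Pout$ be a block diagonal solution of the enlarged system which vanishes on a summand $a_*$ and is a tachyon vacuum on the rest. Suppose there is an invertible matrix $W$ in the large Hilbert space with
\begin{equation}
QW+\Pin W=W\Pout . \label{Weq}
\end{equation}
Then a solution on the reference brane is
\begin{equation}
g=1+\iota(W-1)\bi,\qquad g^{-1}=1+\iota(W^{-1}-1)\bi . \label{g}
\end{equation}
These are inverse to each other because $\bi\iota=1$. Using $g\iota=\iota W$, we compute
\begin{equation}
Qg=\iota\big(QW+[\Pin,W]\big)\bi=\iota W(\Pout-\Pin)\bi=g\,\iota(\Pout-\Pin)\bi .
\end{equation}
Hence
\begin{equation}
\Psi=g^{-1}Qg=\iota(\Pout-\Pin)\bi, \label{Psi}
\end{equation}
which is annihilated by $\eta_0$. As in \cite{Erler}, we have written a small Hilbert space solution of the cubic equation in pure gauge form. It remains to find $W$.

\section{Marginal Solution}
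\label{sec:marg}

Consider a family of branes $a(\lambda)$, $0\leq\lambda\leq1$. For $\mu$ near $\lambda$, let $\s$ be the internal boundary condition changing operator between $a(\lambda)$ and $a(\mu)$ into which the identity deforms, and let $\bs$ be its conjugate. We take $\s$ to be a finite sum of superconformal primaries with the GSO parity of the identity. Then
\begin{equation}
Q\s=c\,\d\s+\d c\,(L_0\s)+\gamma\,\delta\s, \label{Qsigma}
\end{equation}
where $\delta\s$ is the worldsheet supersymmetry variation.

We call the family {\it continuous} if the following holds for every $\lambda$. As $\mu\to\lambda$, each annulus correlator of $\s,\d\s,\delta\s,L_0\s$ and their conjugates, at fixed distinct points, tends to its value for $\s=\bs=1$. No condition is placed on coincident points, and no uniformity in the number of insertions is assumed. We will use at most eight insertions.

For example, a Wilson line on a circle has $\s=e^{i(\mu-\lambda)X}$. The annulus correlators are explicit Gaussian expressions, continuous in $\mu$, and $\d\s,\delta\s,L_0\s$ each carry a factor of $\mu-\lambda$. So this family is continuous, as is its T-dual, the translation of a brane.

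Start with a single step. Take $a_0=a(\lambda)$, $a_1=a(\mu)$, and
\begin{equation}
\Pin=\diag(0,\Psi_-),\qquad \Pout=\diag(\Psi_+,0),\qquad D=Q_{\Pin\Pout}.
\end{equation}
Equation (\ref{Weq}) reads $DW=0$, and asks for a matrix which exchanges the roles of the two branes. An ordinary exchange matrix is a product of three triangular matrices, as in the Whitehead lemma of algebraic K-theory. Triangular matrices with unit diagonal remain invertible when their entries are smeared with wedge states. This suggests
\begin{equation}
M=\begin{pmatrix}1&0\\-EBc\bs E&1\end{pmatrix}
\begin{pmatrix}1&E\s E\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-EcB\bs E&1\end{pmatrix}. \label{M}
\end{equation}
The inverse is obtained by reversing the order of the factors and the signs of their off-diagonal entries.

When the two branes are identical, $M$ is already a solution. For $\s=1$, the identity $BcE^4cB=E^4cB-cBE^4$ gives
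\begin{equation}
M\big|_{\s=1}=\begin{pmatrix}1-E^3cBE&E^2\\-E^2-EcBE^5+E^5cBE&1-EBcE^3\end{pmatrix}.
\end{equation}
By (\ref{Hid}) this equals
\begin{equation}
M\big|_{\s=1}=\begin{pmatrix}Q_{0\Psi_+}H&E^2\\-Q_{\Psi_-\Psi_+}(E^2H)&Q_{\Psi_-0}H\end{pmatrix}. \label{swap}
\end{equation}
Each entry is killed by the corresponding component of $D$, so $DM|_{\s=1}=0$.

For distinct branes $DM$ is nonzero, and we remove the error using the large Hilbert space.\footnote{The use of $\alpha$ to trivialize a cubic solution goes back to \cite{KO,FK2,NO}. Gauge parameters of the form $Q_{\Psi\Psi'}X$ are studied in \cite{EMconnect}. The purpose of (\ref{M}) is to make the required correction small.} The matrix
\begin{equation}
A=\diag(H+E^2\alpha E^2,\;H)
\end{equation}
satisfies $Q_{\Pin}A=1$. Therefore
\begin{equation}
W=D(AM)=M-A\,DM=(1-Z)M,\qquad Z=A\,(DM)\,M^{-1}, \label{W}
\end{equation}
obeys $DW=0$ exactly. Its inverse is
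\begin{equation}
W^{-1}=M^{-1}\sum_{k=0}^\infty Z^k . \label{Winv}
\end{equation}
The next section shows that this converges when $\mu$ is close enough to $\lambda$, and that finitely many such steps lead from $a_0=a(0)$ through $a_1,a_2,\dots$ to $a_n=a(1)$.

Given these steps, put
\begin{equation}
\Psi^{(j)}=\diag(\Psi_+,\dots,\Psi_+,0,\Psi_-,\dots,\Psi_-),
\end{equation}
with the zero on $a_j$. Let $W_j$ be (\ref{W}) on $a_{j-1}\oplus a_j$ and the identity elsewhere. Then $Q_{\Psi^{(j-1)}\Psi^{(j)}}W_j=0$. By the Leibniz rule, the product of the $W_j$ satisfies (\ref{Weq}) with $\Pin=\Psi^{(0)}$ and $\Pout=\Psi^{(n)}$. The marginal solution is
\begin{equation}
\boxed{\;g=1+\iota\,(W_1W_2\cdots W_n-1)\,\bi\;} \label{solution}
\end{equation}
with
\begin{equation}
g^{-1}Qg=\iota_0\Psi_+\bi_0+\sum_{j=1}^{n-1}\iota_j(\Psi_+-\Psi_-)\bi_j-\iota_n\Psi_-\bi_n .
\end{equation}

Neighboring matter insertions in $g^{\pm1}$ are always separated by at least two factors of $E$, so the singular operator products never need to be renormalized. Every term of $g^{\pm1}-1$ contains a wedge of width at least 2, so there is no identity-like component. Scaling $Z$ and the off-diagonal entries in (\ref{M}) to zero connects $g$ to $1$ through invertible fields, as the WZW-like action requires.

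We now identify the background, using only (\ref{iota}) and (\ref{Psi}). These equations give
\begin{equation}
Q_{\Psi\Pout}\iota=0,\qquad Q_{\Pout\Psi}\bi=0 .
\end{equation}
Let $\Sigma,\bar\Sigma$ be the components of $\iota,\bi$ along $a_*$. The first three equations of (\ref{BI}) follow at once. If $H_{\rm out}$ is the homotopy field of the remaining blocks of $\Pout$, then
\begin{equation}
\iota\bi-\Sigma\bar\Sigma=Q_\Psi(\iota H_{\rm out}\bi).
\end{equation}
The projector $R=1-\iota\bi$ obeys $QR=0$ and $R\Psi=\Psi R=0$. It is also exact in the small Hilbert space, $R=Q\Lambda_0$. Indeed $\iota_j\bi_j=Q(\iota_jH_j\bi_j)$ for $j\geq1$, and $1-e_0\bar e_0$ is exact by appendix \ref{ap:flag}. The last equation of (\ref{BI}) therefore holds with
\begin{equation}
\Lambda=R\Lambda_0R+\iota H_{\rm out}\bi .
\end{equation}

It follows that $X\mapsto\Sigma X\bar\Sigma$ preserves products and traces, commutes with $\eta_0$, and takes $Q$ to $Q_\Psi$. By the last equation of (\ref{BI}) it is an isomorphism on small Hilbert space cohomology. The action for fluctuations around $g$ is the original action with $Q$ replaced by $Q_\Psi$ \cite{ErlerTV}. On the fields $\Sigma\Phi_*\bar\Sigma$ it is thus exactly the Berkovits action of $a_*$.

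Finally, let $\Tr_{\mathcal V}$ be the small Hilbert space trace with an on-shell NSNS vertex operator of picture $(-1,-1)$ at the midpoint. Terms containing $\gamma^2$ drop out by $\phi$-momentum conservation. The bosonic computation \cite{Ellwood,ES} then applies: on each of our tachyon vacua, $\Tr_{\mathcal V}$ gives minus the disk amplitude $\mathcal A(\mathcal V)$ of the brane in question.\footnote{For $\Psi_\pm$, use $\Tr_{\mathcal V}[\Omega^scB\Omega^rc]=s\,\Tr_{\mathcal V}[c\Omega]$ and $\Tr_{\mathcal V}[c\Omega]=-\mathcal A(\mathcal V)$.} By cyclicity,
\begin{equation}
\Tr_{\mathcal V}\Psi=\Tr_{\mathcal V}(\Pout-\Pin)=\mathcal A_{a_*}(\mathcal V)-\mathcal A_a(\mathcal V).
\end{equation}

\section{Convergence}
\label{sec:conv}

The algebra leading to (\ref{W}) works for any pair of branes, even branes of different charge. The physical content lies in the convergence of (\ref{Winv}). To establish it we introduce a submultiplicative norm which controls Fock space coefficients, and show that $Z$ is small in this norm.

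A {\it letter} is $\s$, $\bs$, or one of the {\it small letters}
\begin{equation}
\d\s,\ \ \delta\s,\ \ L_0\s,\ \ \d\bs,\ \ \delta\bs,\ \ L_0\bs,\ \ (\s\bs)_2-1,\ \ (\bs\s)_2-1 .
\end{equation}
The subscript means that the two operators are a distance 2 apart. A {\it word} is a wedge state of definite width $L$ with insertions of $B$, $c$, $\d c$, powers of $\gamma$, and letters, all at definite positions. We require local insertions to be at distance at least 1 from the edges, and different letters to be at least 2 apart. A product of words is a word.

The entries of $M^{\pm1}$, $QM$ and $A$ are integrals of words over bounded ranges. For $\Psi_\pm$ we must examine $K/(1-E^4)$. The function $E(K)=(e^{-K}-e^{-2K})/K$ has $|E|<1$ on $\mathrm{Re}\,K\geq0$ except at the origin, where $1-E^4$ has a simple zero. It is $O(1/|K|)$ on $\mathrm{Re}\,K\geq-1$. So for some $0<\epsilon<\frac12$, the function $KE^4/(1-E^4)$ is analytic and $O(|K|^{-3})$ on $\mathrm{Re}\,K\geq-2\epsilon$. Inverting the Laplace transform gives
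\begin{equation}
\frac{K}{1-E^4}=K+\int_0^\infty ds\,\rho(s)\,\Omega^s,\qquad |\rho(s)|\leq Ce^{-2\epsilon s}. \label{rho}
\end{equation}
The explicit $K$ is eliminated by $cBKc=Kc-\d c\,Bc$ and $EK=\Omega-\Omega^2$. Hence $\Psi_\pm$ are also integrals of words.

Fix a height $Y>1$ with
\begin{equation}
\frac{\pi\kappa}{96Y}<\epsilon . \label{Y}
\end{equation}
Given a letter $O$, take a rectangle of height $2Y$ extending a distance $\frac12$ beyond $O$ on either side. Put $O$ on the lower boundary and its mirror image on the upper boundary. The amplitude of the internal theory on this rectangle is an operator $T(O)$ between open string Hilbert spaces. Define
\begin{equation}
|O|=\big(\mathrm{tr}\,T(O)^\dagger T(O)\big)^{1/4}.
\end{equation}
The trace is a finite sum of annulus correlators with at most eight insertions. Continuity of the family therefore implies, as $\mu\to\lambda$,
\begin{equation}
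|\s|,\,|\bs|=O(1),\qquad |O|\to0\ \ \mbox{for every small letter}. \label{small}
\end{equation}

For a word $w$ with $m$ insertions of $c$ or $\d c$, and for a field presented as an integral $X=\int d\nu\,w$, set
\begin{equation}
|w|=2^me^{\epsilon L}\prod_{O\in w}|O|,\qquad \|X\|=\int|d\nu|\,|w| .
\end{equation}
For matrices we sum over entries. Products are presented by multiplying out, so $\|XX'\|\leq\|X\|\,\|X'\|$. By (\ref{rho}), all the fields above have finite norm, and this remains true if a power of $L$ is inserted in the integrand.

Every term in the expansion of $g^{\pm1}-1$ is a word $w$ placed between a flag $f$ and an anti-flag $\bar f$, taken from a finite list. In appendix \ref{ap:bound} we prove that for any Fock state $\chi$,
\begin{equation}
|\langle\chi,f\,w\,\bar f\rangle|\leq C_\chi\,|w| . \label{bound}
\end{equation}
The constant is the same for all words in the expansion, however long. So $g^{-1}$ converges absolutely if $\|Z\|<1$ at each step. This criterion does not depend on $\chi$.

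To estimate $Z$, we show that $DM$ can be presented so that every word contains a small letter. The words in which $Q$ has acted on $\s$ or $\bs$ already do, by (\ref{Qsigma}). Each remaining word contains up to three alternating insertions of $\s$ and $\bs$. Keeping its ghost insertions and width fixed, proceed as follows.
\begin{enumerate}
\item Starting with the leftmost, slide these operators to distances 1, 3, 5 from the left edge. All moves are to the left and respect the required separations. Each produces an integral of $\d\s$ or $\d\bs$ over a length at most $L$.
\item If there are two or more, write the first pair as 1 plus a small letter. In the term where the pair is replaced by 1, slide the third operator, if present, to distance 1.
\end{enumerate}
Consider the terms left without a small letter. In a diagonal entry they sum to the entry of $DM|_{\s=1}$, which vanishes by (\ref{swap}). In the upper right entry there are none, since that entry of $DM$ is $E\,Q\s\,E$. In the lower left entry they sum to
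\begin{equation}
-\Omega\,\bs\,\frac{1-\Omega}{K}\;Q_{\Theta E^4,\Psi_+}\big(E+cBE^5-E^4cBE\big).
\end{equation}
Here $\Theta E^4$ solves the cubic equation, and the expression in parentheses is $Q_{\Theta E^4,\Psi_+}(EH)$. So this vanishes too.

The resulting presentation of $DM$ has at most three letters per word, and its integration measure is independent of $\mu$. By (\ref{small}), $\|DM\|\to0$, while $\|A\|$ and $\|M^{-1}\|$ stay bounded. Thus
\begin{equation}
\|Z\|\leq\|A\|\,\|DM\|\,\|M^{-1}\|\longrightarrow0\qquad(\mu\to\lambda).
\end{equation}
The same holds with the two branes interchanged.

Call two parameter values adjacent if $\|Z\|<1$ in both directions. Every $\lambda$ is adjacent to all points in some neighborhood of it. Being joined by a finite chain of adjacent values is therefore an equivalence relation with open classes. Since $[0,1]$ is connected, there is only one class. This supplies the chain used in (\ref{solution}), and completes the proof for operation (M).

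\section{Neutral Branes}
\label{sec:neutral}

On a non-BPS brane or a coincident brane-antibrane pair, $\gamma^{\pm1}$ are themselves string fields. With $\zeta=\gamma^{-1}c$ and $V=\frac12\gamma^{-1}\d c$, Erler \cite{ErlerTV} showed that
\begin{equation}
g_{\rm tv}=(1+\zeta)\Big(1+Q\zeta\frac{B}{1+K}\Big),\qquad
g_{\rm tv}^{-1}=\Big(1-Q\zeta\frac{B}{1+K+V}\Big)(1-\zeta)
\end{equation}
satisfy
\begin{equation}
g_{\rm tv}^{-1}Qg_{\rm tv}=\Psi_{\rm tv}=c-Qc\frac{B}{1+K}.
\end{equation}
This is a tachyon vacuum with homotopy field $B/(1+K)$. Its ghost insertions would touch the corners of our flags, so we lift them off the boundary, as is done for $c$ in \cite{EM2}. In these three fields we place the holomorphic operators $c,\gamma^{\pm1}$ at height 1 in the sliver frame. Their algebra with $K$, $B$ and $Q$ is unchanged.

Both versions of operation (N) now have the form (\ref{Weq}). To remove a neutral summand of the physical brane, act on it with $W=g_{\rm tv}$, which takes $0$ to $\Psi_{\rm tv}$. To add a neutral brane, include it among the auxiliary branes with vacuum $\Psi_{\rm tv}$, and act on it with $W=g_{\rm tv}^{-1}$. For a sequence of operations (M) and (N), introduce a fresh auxiliary brane for each marginal step and each addition, and multiply the matrices in order. Equation (\ref{g}) then gives a solution. Properties 2 and 3 hold by the arguments of section \ref{sec:marg}.

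The new factors do not affect convergence. There are finitely many of them, and their Schwinger weights $e^{-s}$ dominate $e^{\epsilon s}$. Each $V$ contains a $\d c$, which no $B$ can remove, so the expansion in $V$ terminates for any given test state. The words thus acquire a bounded number of ghost insertions at height 1, which appendix \ref{ap:bound} allows.

There are also finitely many terms whose width $L$ can be less than 2. They contain no letters and reduce to words with at most one $B$. Their only singular limit is $L\to0$, where the $B$ contour is pinched between two corners. In a local uniformizing coordinate $q$ we have $dz/dq\propto q^2-r^2$ with $L\propto r^3$. The contour integral grows at most as $1/r\propto L^{-1/3}$, which is integrable. This proves property 1 in general.

Two examples are worth stating. For a brane and antibrane at any separation on a circle, we can translate one onto the other and then remove the pair. The result has $\Sigma=0$, so $Q_\Psi$ has no cohomology. It is the closed string vacuum of a separated pair, a case left open in \cite{ErlerTV}. In the other direction, a single addition gives
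\begin{equation}
g^{\pm1}=1+\iota_1(g_{\rm tv}^{\mp1}-1)\bi_1 .
\end{equation}
This creates a non-BPS brane using only the GSO$(+)$ fields of a BPS brane, with both $g$ and $g^{-1}$ in closed form.

\section{Conclusion}

We have shown that Berkovits' theory on a given brane describes every background reachable by continuous marginal deformations and by creation or annihilation of neutral branes, within a unitary compact sector. For singular marginal deformations this replaces a formal power series by a convergent solution at any finite value of the modulus. A charged brane is only ever exchanged with a neighbor, so no tachyon vacuum of (\ref{EOM}) on a BPS brane is needed.

Several things have not been shown. Like the simplest solutions of \cite{Erler,ErlerTV}, ours does not satisfy the reality condition, and we have not constructed a real representative of its gauge orbit. We identified the background through its fluctuations and its Ellwood invariant, without evaluating the on-shell action. The convergence proof uses unitarity, so it does not cover time-dependent deformations. Finally, we do not claim that any two branes of equal charge are related by (M) and (N). Extending the result to all such pairs would follow from solving (\ref{Weq}) for them, a problem which no longer involves flag states.

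\appendix

\section{Flag Products}
\label{ap:flag}

The flag $f(v)$ of \cite{EM2} is a wedge of zero width with a horizontal half-strip attached at its base. A stretched string state $v$ sits at the far end of the half-strip, whose height we take to be $\frac12$. The anti-flag $\bar f(\bar v)$ is the mirror image. In the product $\bar f(\bar v)\,\Omega^tf(v)$, the bottom edge of the wedge becomes a window of length $t$. It opens into the infinite strip $-\frac12\leq\mathrm{Im}\,z\leq0$, which has $\bar v$ and $v$ at its ends.

We define $\bar f(\bar v)f(v)$ as the limit $t\to0$, taken term by term at fixed values of the other Schwinger parameters. The regulator $\Omega^t$ is BRST invariant. In our applications the window is flanked by wedges of positive width, no local insertion sits at it, and $B$ contours can be slid away from it.

Near the window the surface is uniformized by
\begin{equation}
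z=\frac t4\Big(q+\frac1q\Big).
\end{equation}
A fixed neighborhood of $z=0$ is a half-annulus in $q$ with radii of order $t$ and $1/t$. So the surface consists of two pieces with regular limits, joined by a propagator $(t^2)^{L_0}$. The piece containing the strip prepares the operator product of $\bar v$ and $v$ at finite separation, and the propagator multiplies its component of weight $h$ by $t^{2h}$.

Suppose $\bar v,v$ are primaries in the small Hilbert space at picture zero, lie in the vacuum module of the spectator theory, and have total ghost number at most zero. Their operator product then has no negative weights. Each antighost oscillator raises the weight by at least $\frac32$, each ghost oscillator lowers it by at most 1, and there are at least as many antighosts as ghosts. The internal weights are nonnegative by unitarity. Weight zero occurs only for the identity times a Chan-Paton matrix. Therefore $\bar f(\bar v)f(v)$ exists, and is a nonzero multiple of the identity term in the operator product of $\bar v$ and $v$. In particular it vanishes at ghost number $-1$.

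Decompose the auxiliary branes so that each $a_j$, $j\geq1$, is elementary. Choose internal Virasoro primaries $\tau_j$ between $a_0$ and $a_j$, with the GSO parity of the identity and with distinct weights $h_j>0$. They exist because $\kappa>1$, so that Cardy growth forces infinitely many primaries of each parity. Set
\begin{equation}
e_0=f(1),\qquad \bar e_0=\bar f(1),\qquad e_j=f(\tau_j),\qquad \bar e_j=N_j\,\bar f(b\bar\tau_j).
\end{equation}
Since $Qf(v)=f(Qv)$, and likewise for $\bar f$, the first line of (\ref{flags}) holds. The products $\bar e_ie_0$ and $\bar e_ie_j$ vanish by ghost number, and $\bar e_0e_j$ vanishes because $h_j>0$.

For the last relation, write $Q\tau_j=c\,\d\tau_j+h_j\,\d c\,\tau_j+\dots$, where the omitted terms contain $\gamma$ and cannot contribute to the identity. Using $\bar\tau_i(x)\tau_j(0)\sim\delta_{ij}x^{-2h_j}$ and $b(x)c(0)\sim1/x$, the identity term is
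\begin{equation}
b\bar\tau_i(x)\,Q\tau_j(0)\sim(2h_j+h_j)\,\delta_{ij}\,x^{-2h_j-2}.
\end{equation}
This is nonzero for $i=j$, so $N_j$ can be chosen to give $\bar e_iQe_j=\delta_{ij}$. The products of ghost number one which occur in $\bi\iota$ are BRST variations of products already considered. Since $Q$ commutes with $L_0$ and kills the identity, they contain only positive weights and tend to zero.

It remains to show that $1-e_0\bar e_0$ is exact. Since $1-\Omega=Q\big(B\frac{1-\Omega}{K}\big)$, it suffices to treat $\Omega^2-\Omega e_0\bar e_0\Omega$. These two surfaces differ only inside a half-disk of radius less than 1 about the center of the boundary. Hence $\Omega e_0\bar e_0\Omega=\Omega v\Omega$, where $v$ is a surface state inserted in that half-disk. This state is BRST closed and equals 1 plus Virasoro descendants, so $v-1=Q\frac{b_0}{L_0}(v-1)$.

\section{Correlator Bound}
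\label{ap:bound}

Here we prove (\ref{bound}) for $L\geq2$. Constants may depend on $\chi$ and on the finite chain of branes, but not on the word.

The surface for $\langle\chi,fw\bar f\rangle$ is a semi-infinite cylinder of circumference $L+1$, joined through a window of length 1 to a strip. The word occupies $0\leq\mathrm{Re}\,z\leq L$, $\mathrm{Im}\,z\geq0$. The rest of the surface is independent of $L$, and we call it the fixed part. It has three punctures, carrying $\chi$ and the two flag insertions.

Let $u$ map the surface to the upper half plane. Normalize it to have a pole with unit residue and no constant term at a chosen boundary point of the fixed part, away from the punctures. Call the images of the punctures $u_p$. The amplitude is a finite sum of products of spectator, $bc$, superghost and internal correlators in the $u$ plane. We bound these in turn.

\paragraph{Geometry.} If $u$ is univalent in a disk of radius $r$ and omits a value $u_*$, then at the center \cite{Duren}
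\begin{equation}
\Big|\frac{u''}{u'}\Big|\leq\frac4r,\qquad
\Big|\frac{u'}{u-u_*}\Big|\leq\frac4r,\qquad
|\{u,z\}|\leq\frac6{r^2}, \label{Koebe}
\end{equation}
where $\{u,z\}$ is the Schwarzian derivative. Normalized univalent maps form a compact family. So on compact subsets of the fixed part and its unit margins, away from the pole, $u$, its derivatives and $1/u'$ are bounded independently of $L$. The $u_p$ also stay apart. In particular, the spectator correlator is bounded.

By reflection, $u$ is univalent on the whole vertical strip $0<\mathrm{Re}\,z<L$. Integrating (\ref{Koebe}) with $r=\min(x,L-x)$ shows that
\begin{equation}
\log|u'(x)|\ \mbox{ and }\ \log|u(x)-u_p|\ \mbox{ have total variation }O(\log L) \label{var}
\end{equation}
on $[\frac12,L-\frac12]$. Thus $|u'|^{\pm1}$, $|u''|$ and $|u-u_p|^{\pm1}$ are bounded by powers of $L$. The same follows at height 1 for $0\leq\mathrm{Re}\,z\leq L$.

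\paragraph{The $bc$ system.} Move each $B$, except the last, to the right until it meets the next $B$ and gives zero. Only its contractions with the intervening $c$'s survive. This produces at most $2^m$ terms, each with at most one $B$. Ghost number conservation bounds the number of remaining $c$ and $\d c$ insertions by a constant.

At the cost of a bounded number of further terms, put the $B$ contour on $\mathrm{Re}\,z=\frac12$, with detours around any lifted insertions. At height $y\leq L$ we can apply (\ref{Koebe}) with $r$ of order $1+y$. So along the contour, $u$, $u'$ and the inverse distances to the insertions are bounded by powers of $L$. For $y>L$ we use that $u$ is univalent in the disk coordinate $e^{2\pi iz/(L+1)}$, which makes the integrand decay exponentially on the scale $L$. The $bc$ correlator is therefore at most $2^m$ times a power of $L$.

\paragraph{Superghosts.} Let the boundary insertions be $\gamma^{k_i}(x_i)$, in order. We first show that the partial sums $k_1+\dots+k_i$ are bounded. Two $B$'s with no $c$ between them give zero, so every segment of a contributing word has $bc$ number at least $-1$. The $bc$ number of the whole word is bounded, so that of every initial segment is bounded above and below. The total ghost number of an initial segment is also bounded, because each factor $Z$ has ghost number zero and a bounded number of insertions. The partial sum is the difference of these two numbers, up to a bounded contribution from lifted insertions.

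With $\xi=e^\varphi$, we have $\gamma^k=e^{k(\phi-\varphi)}$ up to a phase. The field $\phi-\varphi$ has no self-contraction, as also observed in \cite{NO}. The correlator is therefore a finite sum of terms
\begin{equation}
P\,\prod_i\omega(x_i)^{k_i},\qquad \omega=(u')^{-1/2}\prod_p(u-u_p)^{n_p}.
\end{equation}
The integers $n_p$ are fixed by the operators at the punctures. The factor $P$ is a polynomial, of bounded degree and with bounded coefficients, in finitely many sums $\sum_ik_i(u(x_i)-u_p)^{-l}$. There are $O(L)$ insertions, so $P$ is bounded by a power of $L$. Summation by parts and (\ref{var}) give
\begin{equation}
\Big|\sum_ik_i\log|\omega(x_i)|\Big|=O(\log L).
\end{equation}
A bounded number of lifted insertions contributes another power of $L$. So the superghost correlator is bounded by a power of $L$.

\paragraph{Internal theory.} Use the flat metric on the cylinder, continued by a fixed smooth metric near the window and on the strip. Cut the surface at height $Y$. The part above the cut prepares the closed string vacuum $\langle0|$, which we normalize to unit norm. The part below prepares a state $|w\rangle$. By unitarity,
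\begin{equation}
|\langle0|w\rangle|^2\leq\langle w|w\rangle .
\end{equation}
This is the usual reflection positivity inequality. Its right side is the amplitude of the lower part glued to its mirror image. That surface is an annulus, and we evaluate it in the open string channel.

The word has become a strip of height $2Y$, with Hamiltonian
\begin{equation}
\frac{\pi}{2Y}\Big(L_0-\frac{\kappa}{24}\Big)\geq-\frac{\pi\kappa}{48Y}.
\end{equation}
Each letter contributes an operator $T(O)$, whose operator norm is at most $|O|^2$. The doubled fixed part, with margins of width $\frac12$, contributes an operator independent of $w$. This operator is of trace class: splitting off part of a margin writes it as a product of two operators, whose squared Hilbert-Schmidt norms are correlators on fixed nondegenerate annuli. Bounding the trace and taking the square root gives
\begin{equation}
|\langle0|w\rangle|\leq C\,e^{\pi\kappa L/96Y}\prod_{O\in w}|O| .
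\end{equation}

The $u$ plane correlator differs from $\langle0|w\rangle$ by a Weyl anomaly factor $e^{\kappa S(L)}$, which depends only on the geometry. Increasing $L$ inserts the stress tensor along $\mathrm{Re}\,z=L/2$, and on the empty surface its expectation value is $\frac{\kappa}{12}\{u,z\}$. Our normalization of $\langle0|$ subtracts the cylinder value above height $Y$. Hence
\begin{equation}
|S'(L)|\leq C\int_0^\infty dy\,\Big|\{u,z\}-\frac{2\pi^2}{(L+1)^2}\,\theta(y-Y)\Big|_{z=L/2+iy}.
\end{equation}
By (\ref{Koebe}) the integrand is $O(L^{-2})$ everywhere. The same inequality in the disk coordinate shows that it is $O(L^{-2}e^{-4\pi y/(L+1)})$ for $y>\max(L,Y)$. So $S'=O(1/L)$, and the anomaly factor and its inverse are bounded by powers of $L$.

Multiplying the four estimates, we obtain for some constant $N$
\begin{equation}
|\langle\chi,fw\bar f\rangle|\leq C\,L^N\,2^m\,e^{\pi\kappa L/96Y}\prod_{O\in w}|O| .
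\end{equation}
Together with (\ref{Y}), this proves (\ref{bound}).

\end{document}
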